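# A sharp threshold for the uniqueness of weak solutions to the planar Navier–Stokes–Fourier system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weak solutions of the two-dimensional incompressible Navier–Stokes–Fourier system with viscous heating and a temperature-dependent viscosity $\nu(\theta)$ bounded between positive constants. For constant viscosity, uniqueness in the energy class is the theorem of Lions and Prodi. We show that, among the laws satisfying $|\theta\nu'(\theta)|\le\alpha\nu(\theta)$, the threshold for this theorem is $\alpha=1/2$. For every $\alpha>1/2$ we construct such a law, as close to a constant as we wish, and a body force for which a fluid initially at rest at uniform temperature has two weak solutions. For $\alpha<1/2$, weak solutions are unique and stable for all initial velocities in $L^2$ and all initial temperatures in $L^1$ with a positive lower bound.

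## 1. Introduction

Let $\Omega$ be the torus $\mathbb T^2=(\mathbb R/\mathbb Z)^2$ or a bounded smooth domain in $\mathbb R^2$. We study the Navier–Stokes–Fourier system in $Q_T=(0,T)\times\Omega$:

$$
\begin{cases}
\partial_tu+\nabla\cdot(u\otimes u)-\nabla\cdot(2\nu(\theta)Du)+\nabla p=f,\qquad \nabla\cdot u=0,\\
\partial_t\theta+u\cdot\nabla\theta-\kappa\Delta\theta=2\nu(\theta)|Du|^2,\\
u(0)=u_0,\qquad\theta(0)=\theta_0 .
\end{cases}\tag{1}
$$

The unknowns are the velocity $u$, the pressure $p$ and the temperature $\theta$. We write $Du$ for the symmetric part of $\nabla u$. The conductivity $\kappa>0$ is constant. The viscosity $\nu$ is continuous, with $0<\nu_*\le\nu\le\nu^*$. On $\partial\Omega$ we impose $u=0$ and $\partial_n\theta=0$.

When $\nu$ is constant, the velocity decouples, and it is unique in the energy class by Lions and Prodi [10]. The existence theory for heat-conducting fluids is treated by P.-L. Lions [11] and by Bulíček, Feireisl and Málek [3]. Solutions satisfying the entropy equality were constructed by Abbatiello, Bulíček and Kaplický [1] and, in planar domains, by Bulíček, Kaplický and Wintrová [5].

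Less is known about uniqueness. Gazca-Orozco and Patel [7] proved that a weak solution agrees with a classical one as long as the latter exists. Their relative energy method goes back to Feireisl and Novotný [6] for compressible fluids; see Gess, Sauerbrey and Wu [8] for a stochastic version. For the system without convection, Bulíček, Kaplický and Málek [4] obtained higher regularity under a restriction on $\nu'/\nu$ of the type used below. These results do not decide whether two finite-energy solutions of (1) must coincide. There are three obstacles:

(i) The difference of two stresses contains $(\nu(\theta_1)-\nu(\theta_2))Du_2$, where $Du_2$ is only in $L^2$.

(ii) The heat source is only in $L^1$.

(iii) The temperature may fail to belong to $L^2(Q_T)$, which is the scale-invariant condition needed in the usual Grönwall argument for the convection term.

Our purpose is to determine how fast the viscosity may vary before uniqueness is lost. We need two definitions. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields on $\Omega$.

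**Definition 1** (exponent of a law). The law $\nu$ has *exponent* $\alpha\ge0$ if
$$|\log\nu(a)-\log\nu(b)|\le\alpha|\log a-\log b|\qquad\text{for all }a,b>0.$$
For $\nu\in C^1$ this means $|\theta\nu'(\theta)|\le\alpha\nu(\theta)$.

**Definition 2** (weak solution). Let $u_0\in H$, let $\theta_0\in L^1(\Omega)$ with $\operatorname{ess\,inf}\theta_0>0$, and let $f\in L^2(0,T;V')+L^1(0,T;H)$. A *weak solution* is a pair
$$u\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad 0<\theta\in L^q(Q_T)\ \text{ for some }q>4/3,$$
with the following properties. The momentum equation holds in $\mathcal D'(0,T;V')$ with $u(0)=u_0$. With $h=2\nu(\theta)|Du|^2$,
$$\iint_{Q_T}\big[\theta(\partial_t\phi+u\cdot\nabla\phi+\kappa\Delta\phi)+h\phi\big]+\int_\Omega\theta_0\phi(0)=0\tag{2}$$
for every $\phi\in C^\infty(\overline{Q_T})$ with $\phi(T)=0$ and $\partial_n\phi=0$.

**Remark 1.** Ladyzhenskaya's inequality gives $u\in L^4(Q_T)$, so (2) makes sense. We assume no entropy inequality and no renormalization property.

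Our main results are the following two theorems.

**Theorem 1.** *Let $\nu$ have exponent $\alpha<1/2$. Let $(u_1,\theta_1)$ and $(u_2,\theta_2)$ be weak solutions with the same force, and set*
$$\mathcal E(t)=\|u_1(t)-u_2(t)\|_{L^2}^2+\big\|\sqrt{\theta_1(t)}-\sqrt{\theta_2(t)}\big\|_{L^2}^2 .$$
*Then*
$$\sup_{[0,T]}\mathcal E+\iint_{Q_T}|\nabla(u_1-u_2)|^2\le C\,\mathcal E(0).$$
*The constant depends on $\Omega,T,\kappa,\nu$, on the second solution, and on an upper bound for $\|u_1\|_{L^\infty H\cap L^2V}+\|\theta_1(0)\|_{L^1}$. In particular, (1) has at most one weak solution.*

**Theorem 2.** *Let $\alpha>1/2$ and $\eta>0$. There is a smooth law $\nu$ of exponent $\alpha$, with $1\le\nu\le1+\eta$, which has the following property. For every sufficiently small $\kappa>0$ there are $T>0$ and $f\in L^2(0,T;V')+L^1(0,T;H)$ such that (1) on $\mathbb T^2$, with $u_0=0$ and $\theta_0=1$, has two weak solutions that differ on every interval $(0,t)$.*

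Shifting the origin of the temperature scale extends Theorem 1 to further laws.

**Corollary 1.** *Suppose that $\nu\in C^1$ and that $(\theta-\theta_*)|\nu'(\theta)|\le\alpha\nu(\theta)$ for $\theta>\theta_*$, where $\theta_*\ge0$ and $\alpha<1/2$. Then weak solutions are unique whenever $\operatorname{ess\,inf}\theta_0>\theta_*$. In particular, if $\nu$ follows the Arrhenius law $\nu_\infty e^{E/\theta}$ for $\theta\ge E/2$, uniqueness holds whenever $\operatorname{ess\,inf}\theta_0>E/2$.*

**Remark 2.** (i) The ratio $\nu^*/\nu_*$ does not govern uniqueness. It is arbitrary in Theorem 1 and arbitrarily close to $1$ in Theorem 2.

(ii) The solutions in Theorem 2 are shear flows. Rescaling time gives examples for any prescribed $\kappa$, with $\nu$ multiplied by a constant.

(iii) We do not decide the endpoint $\alpha=1/2$. The law in Theorem 2 is not monotone, and the construction needs a force. We do not claim that $1/2$ is also the threshold for monotone laws or for $f=0$.

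We now describe the proofs. For Theorem 1 we first identify the temperature by solving a dual problem with the rough velocity as drift. This follows the method of Lions and Masmoudi [12]; see also Zhan [16]. We can then estimate the Hellinger distance between two temperatures. When $\alpha<1/2$, the viscous terms combine into a quadratic form that controls the differences of both the strains and the stresses. The stress bound controls $\partial_t(u_1-u_2)$, and this time regularity overcomes obstacle (iii).

For Theorem 2 we heat a thin layer from temperature $1$ to a large temperature $M$. If the strain rate is imposed, a small temperature perturbation evolves in proportion to $\nu(\theta)$. If the stress is imposed, it evolves in proportion to $1/\nu(\theta)$; this is the thermal softening mechanism of shear band theory [14]. We choose a law that alternately rises and falls, and we switch between the two regimes. The perturbation then grows by almost $M^\alpha$. Passing it through the velocity to a new cold layer costs a factor $M^{1/2}$, so there is a net gain when $\alpha>1/2$. Infinitely many such stages accumulate at $t=0$. Obtaining non-uniqueness from a forced instability repeated on all scales is an idea of Vishik [15] and of Albritton, Brué and Colombo [2], although our instability and construction are different.

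Section 2 collects standard linear estimates. Section 3 contains the proofs of Theorem 1 and Corollary 1, and Section 4 contains the proof of Theorem 2.

## 2. Preliminaries

**Proposition 1** ([9, Chapters II and IV]). *Let $3<r<4$ and $1/r^*=1/r-1/4$. For $F\in L^r(Q_T)$, let $\phi=\mathcal RF$ solve $-\partial_t\phi-\kappa\Delta\phi=F$, $\phi(T)=0$, $\partial_n\phi=0$. Then $\|\nabla\mathcal RF\|_{L^{r^*}(Q_T)}\le C\|F\|_{L^r(Q_T)}$.*

**Proposition 2.** *Let $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$, and let $\vartheta_0$ and $h$ be bounded and nonnegative. The problem*
$$\partial_t\vartheta+u\cdot\nabla\vartheta-\kappa\Delta\vartheta=h,\qquad\partial_n\vartheta=0,\qquad\vartheta(0)=\vartheta_0$$
*has a unique bounded solution with $\vartheta\in L^2(0,T;H^1)$ and $\partial_t\vartheta\in L^2(0,T;(H^1)')$. It satisfies $\vartheta\ge\operatorname{ess\,inf}\vartheta_0$, $\int\vartheta(t)=\int\vartheta_0+\iint_{Q_t}h$, and*
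$$\|\vartheta(t)\|_{L^2}\le Ct^{-1/2}\|\vartheta_0\|_{L^1}+C\int_0^t(t-s)^{-1/2}\|h(s)\|_{L^1}\,ds,$$
*with $C=C(\Omega,\kappa,T)$.*

For smooth $u$ these facts follow from the maximum principle, the energy estimate and Nash's argument [13]. None of these involves the divergence-free drift, so the general case follows by approximation.

The next proposition concerns one space variable $y$ on a circle of arbitrary length. For a measurable coefficient $a(t,y)$ we write
$$\mathcal T_aF=\chi_{yy},\qquad\text{where}\quad\chi_t-a\chi_{yy}=F,\quad\chi(0)=0 .$$

**Proposition 3.** *There are absolute constants $\eta_1\in(0,1)$ and $C$ with the following property. If $1\le a\le1+\eta$ with $\eta\le\eta_1$, then on any time interval*
$$\|\mathcal T_a\|_{L^r\to L^r}\le C,\qquad\|\mathcal T_a-\mathcal T_1\|_{L^r\to L^r}\le C\eta\qquad(r=2,4).$$
*Moreover, $\sup_{t\le4}\|\chi(t)\|_{H^1}\le C\|F\|_{L^2(\{t<4\})}$.*

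**Proof.** For $a=1$ the first bound is maximal regularity, whose constant is invariant under scaling. In general, $z=\mathcal T_aF$ is obtained from $z=\mathcal T_1(F+(a-1)z)$ by a Neumann series. The last estimate follows from the $L^2$ bounds on $\chi_t$ and $\chi_{yy}$. $\square$

## 3. Proof of the uniqueness

We begin with the dual problem.

**Lemma 1.** *Let $(u,\theta)$ be a weak solution. For $n\ge0$ let $\theta^n$ be the solution from Proposition 2 with data $\min(\theta_0,n)$ and $\min(h,n)$. Then $\theta^n$ increases to $\theta$ and converges in $C([0,T];L^1)$. Moreover,*
$$\|(\theta-\theta^n)(t)\|_{L^2}\le C\int_{[0,t)}(t-s)^{-1/2}\,d\mu_n(s),\tag{3}$$
*where $\mu_n$ is a nonnegative measure of total mass $|\mu_n|=\|(\theta_0-n)_+\|_{L^1}+\|(h-n)_+\|_{L^1}$.*

**Proof.** Apply Proposition 2 to $\theta^k-\theta^n$ for $k>n$. It shows that $\theta^n$ increases and converges in $C([0,T];L^1)$ to a function $\bar\theta$ that satisfies (3). Taking $n=0$ gives $\bar\theta\in L^q(Q_T)$ for all $q<2$. Hence $\bar\theta$ satisfies (2).

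It remains to prove that $\theta=\bar\theta$. We may assume $4/3<q<3/2$, so that $r=q'\in(3,4)$. Put $\mathcal KF=u\cdot\nabla\mathcal RF$. By Proposition 1, $\mathcal K$ is bounded on $L^r(Q_T)$. Testing (2) with $\mathcal RF$ for $F\in C_c^\infty(Q_T)$ gives
$$\iint_{Q_T}(\theta-\bar\theta)(F-\mathcal KF)=0 .$$
By density this holds for all $F\in L^r(Q_T)$.

Divide $(0,T)$ into finitely many intervals $I$ with $C\|u\|_{L^4(I\times\Omega)}\le1/2$. The value of $\mathcal KF$ at time $t$ depends only on $F$ at later times. Thus $\mathcal K$ is block triangular for this partition, and its diagonal blocks have norm at most $1/2$. It follows that $\mathrm{Id}-\mathcal K$ is onto, and so $\theta=\bar\theta$. $\square$

For two weak solutions we now write
$$w=u_1-u_2,\quad\nu_i=\nu(\theta_i),\quad E_i=\sqrt2\,Du_i,\quad h_i=\nu_i|E_i|^2,\quad\rho=\sqrt{\theta_2/\theta_1}.$$

**Lemma 2.** *The quantity $\mathcal D(t)=\|\sqrt{\theta_1(t)}-\sqrt{\theta_2(t)}\|_{L^2}^2$ satisfies*
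$$\mathcal D(t)+\iint_{Q_t}\big[(\rho-1)h_1+(\rho^{-1}-1)h_2\big]\le\mathcal D(0)+\frac1{8\kappa}\iint_{Q_t}\sqrt{\theta_1\theta_2}\,|w|^2 .$$

**Proof.** First replace $\theta_i$ and $h_i$ by $\theta_i^n$ and $\min(h_i,n)$, with $n\ge1$. These temperatures are bounded above and away from zero. We may therefore test their equations with $\rho$ and $\rho^{-1}$, respectively. With $l=\log(\theta_1/\theta_2)$ we have $\nabla\rho^{\pm1}=\mp\frac12\rho^{\pm1}\nabla l$. Hence
$$\frac d{dt}\int2\sqrt{\theta_1\theta_2}=\int(\rho h_1+\rho^{-1}h_2)+\frac12\int\sqrt{\theta_1\theta_2}\,\big(\kappa|\nabla l|^2-w\cdot\nabla l\big).$$
The last bracket is at least $-|w|^2/(4\kappa)$. Subtracting this identity from $\frac d{dt}\int(\theta_1+\theta_2)=\int(h_1+h_2)$ proves the inequality for the approximations. Now let $n\to\infty$. We use Lemma 1, Fatou's lemma for $\rho h_1+\rho^{-1}h_2$, and monotone convergence for the other space-time integrals. $\square$

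The exponent enters only through the next inequality.

**Lemma 3.** *Let $\nu$ have exponent $\alpha<1/2$, and put $\Sigma=\nu_1E_1-\nu_2E_2$. There is $c=c(\alpha,\nu_*,\nu^*)>0$ such that*
$$\mathcal Q:=(\rho-1)h_1+(\rho^{-1}-1)h_2+2\Sigma:(E_1-E_2)\ge c\big(|E_1-E_2|^2+|\Sigma|^2\big).$$

**Proof.** By symmetry we may assume $\rho\ge1$. Set
$$k=\nu_1/\nu_2,\qquad\psi(x)=x+x^{-1}-2,\qquad\lambda=\frac{1+k}{1+\rho^{-1}}.$$
Expanding and completing the square, we get
$$
\begin{aligned}
\mathcal Q/\nu_2&=(1+\rho)k|E_1|^2+(1+\rho^{-1})|E_2|^2-2(1+k)E_1:E_2\\
&=(1+\rho^{-1})|E_2-\lambda E_1|^2+\frac{k\,(\psi(\rho)-\psi(k))}{1+\rho^{-1}}|E_1|^2 .
\end{aligned}
$$
By hypothesis $|\log k|\le2\alpha\log\rho$. The power series of $\psi(e^x)=2\cosh x-2$ then gives $\psi(k)\le4\alpha^2\psi(\rho)$. Therefore
$$\mathcal Q\ge c\big(|E_2-\lambda E_1|^2+\psi(\rho)|E_1|^2\big).$$
Since $(k-1)^2=k\psi(k)$ and $(1-\rho^{-1})^2=\psi(\rho)/\rho$, we have $(k-1)^2+(\lambda-1)^2\le C\psi(\rho)$. The lemma follows from
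$$E_2-E_1=(E_2-\lambda E_1)+(\lambda-1)E_1,\qquad\Sigma=\nu_2(E_1-E_2)+\nu_2(k-1)E_1.\qquad\square$$

**Lemma 4.** *Let $w\in L^2(0,T;V)$ with $\partial_tw\in L^2(0,T;V')$, and set*
$$N(t)=\|w(0)\|_{L^2}^2+\int_0^t\big(\|w\|_V^2+\|\partial_tw\|_{V'}^2\big).$$
*Then, for $0\le s<t\le T$,*
$$\int_s^t(t'-s)^{-1/2}\|w(t')\|_{L^4}^2\,dt'\le CN(t).$$

**Proof.** Take an orthonormal basis $(e_k)$ of $H$ that is orthogonal in $V$. Put $\lambda_k=\|e_k\|_V^2$ and $w=\sum w_ke_k$. Interpolation and the embedding $H^{1/2}\subset L^4$ give $\|w\|_{L^4}^2\le C\sum\lambda_k^{1/2}w_k^2$. Let
$$N_k=w_k(0)^2+\int_0^t\big(\lambda_kw_k^2+\lambda_k^{-1}\dot w_k^2\big).$$
Then $\sum N_k=N(t)$ and $\sup_{[0,t]}w_k^2\le N_k$. Splitting the integral at $t'-s=1/\lambda_k$ gives
$$\int_s^t(t'-s)^{-1/2}\lambda_k^{1/2}w_k^2\,dt'\le2\sup_{[0,t]}w_k^2+\int_0^t\lambda_kw_k^2\le3N_k .$$
Now sum over $k$. $\square$

**Proof of Theorem 1.** The force cancels in the equation for $w$, so
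$$\|\partial_tw\|_{V'}\le C\|\Sigma\|_{L^2}+\big(\|u_1\|_{L^4}+\|u_2\|_{L^4}\big)\|w\|_{L^4}.\tag{4}$$
In particular $\partial_tw\in L^2(0,T;V')$, and we may test with $w$:
$$\|w(t)\|_{L^2}^2+2\iint_{Q_t}\Sigma:(E_1-E_2)\le\|w(0)\|_{L^2}^2+2\iint_{Q_t}|u_2||w||\nabla w| .$$
Define the finite quantity
$$Y(t)=\sup_{[0,t]}\mathcal E+\iint_{Q_t}\big(|\nabla w|^2+|\Sigma|^2\big).$$
Add Lemma 2 to the last inequality. Using Lemma 3, the identity $\|E_1-E_2\|_{L^2}=\|\nabla w\|_{L^2}$ and Young's inequality, we obtain
$$Y(t)\le C\mathcal E(0)+C\iint_{Q_t}\big(|u_2|^2+\sqrt{\theta_1\theta_2}\big)|w|^2 .\tag{5}$$

Ladyzhenskaya's inequality gives $\|w\|_{L^4(Q_t)}^2\le CY(t)$, and then (4) gives $N(t)\le CY(t)$. By (3), Fubini's theorem and Lemma 4,
$$\iint_{Q_t}(\theta_i-\theta_i^n)|w|^2\le\int_0^t\|\theta_i-\theta_i^n\|_{L^2}\|w\|_{L^4}^2\le C|\mu_{i,n}|\,Y(t).$$
For $n=0$ this is an estimate for $\theta_i$ itself. For $\varepsilon>0$ we have
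$$\sqrt{\theta_1\theta_2}\le\varepsilon\theta_1+\varepsilon^{-1}(\theta_2-\theta_2^n)+\varepsilon^{-1}\theta_2^n .$$
Hence the integral in (5) is at most
$$C\Big(\varepsilon|\mu_{1,0}|+\varepsilon^{-1}|\mu_{2,n}|+\|u_21_{\{|u_2|>n\}}\|_{L^4(Q_T)}^2\Big)Y(t)+\big(n^2+\varepsilon^{-1}\|\theta_2^n\|_{L^\infty}\big)\int_0^tY .$$
Choose $\varepsilon$ small and then $n$ large, so that the first term is absorbed in (5). These choices have the dependence stated in the theorem. Grönwall's inequality finishes the proof. $\square$

**Proof of Corollary 1.** By Lemma 1, $\theta\ge\operatorname{ess\,inf}\theta_0$. Thus $(u,\theta-\theta_*)$ is a weak solution for the law $s\mapsto\nu(\theta_*+s)$, which has exponent $\alpha$, and Theorem 1 applies. For the Arrhenius law choose $\theta_*\in(E/2,\operatorname{ess\,inf}\theta_0)$ and note that $E(\theta-\theta_*)/\theta^2\le E/(4\theta_*)<1/2$. $\square$

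## 4. Proof of the non-uniqueness

We may assume that $\alpha\le1$ and that $\eta$ is small. For shear flows $u=(U(t,y),0)$, $\theta=\theta(t,y)$ with $y=x_2\in\mathbb T$, system (1) becomes
$$U_t-(\nu(\theta)U_y)_y=f,\qquad\theta_t-\kappa\theta_{yy}=\nu(\theta)U_y^2 .\tag{6}$$
We look for two solutions with temperatures $\Theta$ and $\Theta+\delta\vartheta$ and strain rates $\gamma$ and $\gamma+\delta z$, where $\delta>0$ is small. Put
$$a=\nu(\Theta+\delta\vartheta),\qquad m=\frac{a-\nu(\Theta)}\delta=\vartheta\int_0^1\nu'(\Theta+s\delta\vartheta)\,ds,\qquad z=\mathcal T_a(m\gamma).\tag{7}$$
The last formula will ensure that the two flows have the same force. Let $\mathcal Jh=\int_0^te^{\kappa(t-s)\partial_y^2}h(s)\,ds$. The two heat equations say that $(\Theta,\vartheta)$ is equal to
$$\widetilde\Theta=1+\mathcal J\big(\nu(\Theta)\gamma^2\big),\qquad\widetilde\vartheta=\mathcal J\big(m\gamma^2+2a\gamma z+\delta az^2\big).\tag{8}$$
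We shall choose $\gamma$ as a function of $(\Theta,\vartheta)$ and find a fixed point of (8). Temperatures will be even in $y$, and $\gamma$ and $z$ will be odd.

**Stages.** Let $\ell_j=10^{-j}$ for $j\ge j_0\ge2$, and let $T=4\ell_{j_0}^2$. The *variables of stage $j$* are obtained by measuring $y$ in units of $\ell_j$ and $t$ in units of $\ell_j^2$, and by multiplying $\gamma$, $z$ and $m\gamma$ by $\ell_j$. This leaves (7) and (8) unchanged, on a circle of length $1/\ell_j$.

In its own variables, stage $j$ occupies
$$K=[1,4]\times[6,9]$$
and the mirror image of $K$ in $y=0$. The earlier stages $j+k$, $k\ge1$, lie in $\{t\le1/25,\ |y|\le1\}$. The later stages lie in $\{t\ge100\}$. Passing from the variables of stage $j+k$ to those of stage $j$ multiplies the space-time $L^2$ norms of $\gamma$, $z$ and $m\gamma$ by $10^{-k/2}$. Thus uniform $L^2$ bounds for single stages can be summed over all earlier stages.

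Fix nonnegative functions
$$\xi\in C_c^\infty(1,2),\qquad\zeta\in C_c^\infty(6,9),\qquad\Gamma\in C_c^\infty\big((3,4)\times(7,8)\big)$$
with $\xi,\zeta\le1$, $\int\xi=\frac12$, $\zeta=1$ on $[7,8]$, and $\iint\Gamma=1$. A stage receives the perturbation during $1<t<2$, amplifies it during $2<t<3$, and passes it on during $3<t<4$. The next lemma describes the transfer.

**Lemma 5.** *There are constants $j_0$, $0<c_0<C_0$ and $\eta_0\le\eta_1$, depending only on $\xi,\zeta,\Gamma$, with the following property. Let $1\le a\le1+\eta_0$, and let $F$ be odd and supported in the union of the stages. Suppose that, in the variables of every stage,*
$$a=1\ \text{ on }[1,2]\times[6,9],\qquad0\le F\le\frac{128C_0}{c_0}\Gamma\ \text{ on }K,\qquad\iint_KF=1 .$$
*Then $c_0\le\mathcal T_aF\le C_0$ on $\operatorname{supp}(\xi\zeta)$, in the variables of every stage.*

**Proof.** The heat kernel $g$ of the line satisfies
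$$g_{yyy}=\frac{y(6t-y^2)}{8t^3}\,g .$$
So $-g_{yyy}$ lies between two positive constants on $[\frac12,2]\times[5,10]$. The same holds for the periodic kernel, again denoted by $g$, if $j_0$ is large.

At $(t,y)\in[1,2]\times[6,9]$ only the earlier stages contribute to $\mathcal T_1F$. By oddness,
$$\mathcal T_1F(t,y)=\iint_{s<1,\ y'>0}F(s,y')\int_{y-y'}^{y+y'}(-g_{yyy})(t-s,x)\,dx\,dy'ds .$$
Stage $j+k$ has mass $10^{-2k}$ in $\{y'>0\}$, located where $7\le10^ky'\le8$. Its contribution is therefore comparable to $10^{-3k}$. Hence we can fix $c_0$ and $C_0$ such that $2c_0\le\mathcal T_1F\le C_0-c_0$ on this rectangle. So far we have not used the size of the upper bound for $F$.

That upper bound and Proposition 3 give $\|\mathcal T_aF-\mathcal T_1F\|_{L^2(\{t<4\})}\le C\eta_0$. The difference solves the heat equation in $(1,2)\times(6,9)$, since $a=1$ and $F=0$ there. By the interior estimate it is bounded by $c_0$ on $\operatorname{supp}(\xi\zeta)$ if $\eta_0$ is small. $\square$

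**The viscosity.** Let $\eta\le\eta_0$ and fix $\beta\in(\frac12,\alpha)$. Take $S\in C^\infty(\mathbb R)$ that vanishes on $(-\infty,0]$, is periodic on $[0,\infty)$, and satisfies
$$0\le S\le\log(1+\eta),\qquad|S'|\le\alpha .$$
We also require that $S'=\alpha$ on some interval and that the mean of $|S'|$ over a period exceeds $\beta$. A smoothed zigzag has all these properties. Define
$$\nu(\theta)=\exp S\big(\log(\theta/3)\big)\quad\text{for }\theta>3,\qquad\nu(\theta)=1\quad\text{for }\theta\le3 .$$
This law has exponent $\alpha$. By periodicity there are $\sigma\in(0,\frac12)$ and arbitrarily large $M\ge2/\sigma$ such that
$$\int_3^M\frac{|\nu'|}\nu>\beta\log M,\qquad\frac1{4M}\le\nu'(\theta)\le\frac4M\quad\text{for }|\theta-M|\le\sigma M .\tag{9}$$
We shall fix one such $M$ below.

**The profiles.** For $W\in C_c^\infty(2,3)$, define $\tau$ on $K$ by
$$\tau_t=\nu(\tau)\,\zeta^2(\xi^2+W^2),\qquad\tau(1,y)=1 .$$
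Then $\tau\le3/2$ for $t\le2$. For $y\in[7,8]$ the function $\tau=\tau_0(t)$ does not depend on $y$. We choose $W$ so that $\tau_0=M$ for $t\ge3$. With a small constant $\epsilon_0>0$, put
$$\varsigma=\frac{\nu'(\tau_0)}{\sqrt{\nu'(\tau_0)^2+\epsilon_0^2}},\qquad A=W\sqrt{\frac{1+\varsigma}2},\qquad B=W\sqrt{\frac{1-\varsigma}2},\qquad P=\nu'(\tau)\zeta^2(A^2-B^2).$$
For $y\in[7,8]$ we have $P\ge0$, and $\int P\,dt\to\int_3^M|\nu'|/\nu$ as $\epsilon_0\to0$. By (9) we can fix $\epsilon_0$ so that
$$G:=\exp\int_2^3P(t,7)\,dt\ge M^\beta .\tag{10}$$

Define $b$ and $d$ on $K$ by
$$
\begin{aligned}
b_t&=Pb+(C_0+c_0)\xi\zeta,& b(1,y)&=0,\\
d_t&=|P|d+(C_0-c_0)\xi\zeta,& d(1,y)&=c_0/2 .
\end{aligned}
$$
On $[3,4]\times[7,8]$ we then have $b-d=c_0G/2$ and $b+d=(C_0+c_0/2)G$. Finally, let $\Lambda=1+\|\nu'\|_\infty\|\xi^2+W^2\|_\infty$.

**The fixed point set.** Let $\mathcal X$ be the set of even pairs $(\Theta,\vartheta)\in L^1((0,T)\times\mathbb T)^2$ that satisfy on $K$, in the variables of every stage,
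$$|\Theta-\tau|\le\varepsilon e^{\Lambda t}+\tfrac12\sigma M\,1_{\{t>3\}},\tag{11}$$
$$|\vartheta-b|\le d+\tfrac14c_0G\,1_{\{t>3\}},\tag{12}$$
$$\|\Theta\|_{C^{1/4}(K)}+\|\vartheta\|_{C^{1/4}(K)}\le L .\tag{13}$$
We always take $\kappa,\delta\le1$ and $\varepsilon e^{4\Lambda}\le\frac12$. We also take $\delta$ so small that (12) implies $\delta|\vartheta|\le\frac12$ on $K$.

For such a pair, both temperatures are below $3$ on $[1,2]\times[6,9]$. So $a=1$ and $m=0$ there. On $[3,4]\times[7,8]$ both temperatures are within $\sigma M$ of $M$, and $c_0G/4\le\vartheta\le2C_0G$. By (9),
$$\frac{c_0G}{16M}\le m\le\frac{8C_0G}M\qquad\text{on }[3,4]\times[7,8].\tag{14}$$

Let $\omega_n(x)=\sqrt2\cos(nx)$. In the variables of stage $j$, define on $K$
$$\gamma=\zeta(y)\big[\xi(t)+A(t)\omega_n(t)+B(t)\omega_n(y)\big]+k_j\Gamma,\qquad k_j=\Big(\iint_Km\Gamma\Big)^{-1}.\tag{15}$$
Extend $\gamma$ oddly, and by zero outside the stages. The oscillation in time will impose the strain rate, and the oscillation in space will impose the stress. Formulas (7), (8) and (15) define a map $\Psi(\Theta,\vartheta)=(\widetilde\Theta,\widetilde\vartheta)$ on $\mathcal X$.

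**Lemma 6.** *We can fix $M$ and $\varepsilon$ so that, for every sufficiently small $\kappa$, there are $L$, $\delta$ and $n$ for which $\mathcal X$ is nonempty and $\Psi(\mathcal X)\subset\mathcal X$.*

**Proof.** We work in the variables of an arbitrary stage $j$, for $t\le4$. All estimates are uniform in $j$ and in $(\Theta,\vartheta)\in\mathcal X$. Constants $C$ are independent of $M,\varepsilon,\kappa,L,\delta,n$. Constants $C_M$ may depend on $M$ but not on the other five parameters.

Write $m\gamma=F^{\rm out}+F^{\rm osc}$. Here $F^{\rm out}$ collects the terms $k_im\Gamma$ of all stages $i$, and $F^{\rm osc}$ collects the oscillating terms. The term containing $\xi$ does not appear, because $m=0$ on its support. Let $z^{\rm out}=\mathcal T_aF^{\rm out}=\chi^{\rm out}_{yy}$. By (14), Lemma 5 applies to $F^{\rm out}$. Together with Proposition 3 it gives
$$c_0\le z^{\rm out}\le C_0\ \text{ on }\operatorname{supp}(\xi\zeta),\qquad\sup_{t\le4}\|\chi^{\rm out}(t)\|_{H^1}\le C .\tag{16}$$

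*Step 1: the choice of $M$.* For $3<t<4$ we have $\gamma=k_j\Gamma$ on $K$, and
$$m\gamma^2+2a\gamma z^{\rm out}=k_j\Gamma\,\big(2\chi^{\rm out}_t-F^{\rm out}\big).$$
Integration by parts in time gives
$$\mathcal J(\Gamma\chi^{\rm out}_t)=\Gamma\chi^{\rm out}+\kappa\,\partial_y\mathcal J\big((\Gamma\chi^{\rm out})_y\big)-\mathcal J(\Gamma_t\chi^{\rm out}).$$
By (16) and $\|\partial_ye^{s\partial_y^2}\|_{L^2\to L^\infty}\le Cs^{-3/4}$, this is bounded by $C(1+\kappa^{1/4})$. So the source above contributes at most $Ck_j$ to $|\widetilde\vartheta|$. The heating on the same part of $K$ contributes at most $Ck_j^2$ to $\widetilde\Theta$. Both contributions vanish for $t\le3$.

By (14), $k_j\le CM/G$. By (10) and $\beta>1/2$,
$$\frac{k_j^2}M+\frac{k_j}G\le\frac{CM}{G^2}\le CM^{1-2\beta}\longrightarrow0\qquad(M\to\infty).$$
We fix $M$ so large that these contributions to $\widetilde\Theta$ and $|\widetilde\vartheta|$ are at most $\frac12\sigma M$ and $\frac14c_0G$, respectively.

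*Step 2: the choice of $L$.* On $K$ we have $|\gamma|+|m|\le C_M$. Hence $\gamma$, $m\gamma$ and $z$ are bounded by $C_M$ in $L^2(\{t<4\})$. Write $z=\chi_{yy}$ as in the definition of $\mathcal T_a$. Proposition 3 bounds $\chi$ in $L^4(\{t<4\})$. Let $\varrho(t)$ be smooth, equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac12$. Then $\varrho z=\mathcal T_a(\varrho m\gamma+\varrho'\chi)$, and so
$$\|z\|_{L^4(\{1/2<t<4\})}\le C_M .$$
Thus $\nu(\Theta)\gamma^2$, $m\gamma^2$, $a\gamma z$ and $az^2$ are bounded by $C_M$ in $L^1(\{t<4\})$ and in $L^2(\{\frac12<t<4\})$.

In one space dimension, $\mathcal J$ maps $L^2$ into $C^{1/4}$. Sources supported in $\{t\le\frac12\}$ give smooth functions on $K$. Therefore $(\widetilde\Theta,\widetilde\vartheta)$ satisfies (13) with some $L=L(M,\kappa)$, and
$$|\mathcal J(\delta az^2)|\le C(M,\kappa)\,\delta\qquad\text{on }K.$$
We enlarge $L$ so that $(\tau,b)$ also satisfies (13). Then $\mathcal X$ is nonempty.

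The other sources in (8) are supported in the stages. The earlier stages and the mirror image of $K$ are at spatial distance at least $5$ from $K$. Their total contribution on $K$ is therefore at most $C_Me^{-c/\kappa}$.

*Step 3: the oscillations.* Let all parameters other than $n$ be fixed. For $\phi$ smooth and compactly supported in the interior of $K$, apply the identity $\mathcal T_a(\chi_t-a\chi_{yy})=\chi_{yy}$ to
$$\chi=\sqrt2\,n^{-1}\phi\sin(nt)\qquad\text{and}\qquad\chi=n^{-2}\phi\,\omega_n(y).$$
Uniformly in $a$, and on the whole time interval, this gives
$$\|\mathcal T_a(\phi\,\omega_n(t))\|_{L^2}+\|\mathcal T_a(a\phi\,\omega_n(y))+\phi\,\omega_n(y)\|_{L^2}\le C(\phi)/n .$$
The operators $\mathcal T_a$ are uniformly bounded. Hence the left side tends to zero uniformly for $\phi$ in any precompact subset of $L^2(K)$. By (13), the functions $m\zeta A$ and $m\zeta B/a$ range over such a set. Summing over the stages and their mirror images, we get
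$$z=z^{\rm out}-\frac ma\,\zeta B\,\omega_n(y)+r_n\quad\text{on }K,\qquad\|r_n\|_{L^2(K)}\to0 .\tag{17}$$
Thus, on the part of $K$ where $2<t<3$,
$$m\gamma^2+2a\gamma z=m\zeta^2\big(A^2\omega_n(t)^2-B^2\omega_n(y)^2\big)+2a\gamma z^{\rm out}+2a\gamma r_n .\tag{18}$$

The kernels representing $\mathcal J$ at points of $K$ form a precompact subset of $L^2(K)$. Suppose that $\phi$ ranges over a precompact subset of $L^2(K)$. By the Riemann–Lebesgue lemma, $\mathcal J(\phi\,\omega_n)$ and $\mathcal J(\phi\,(\omega_n^2-1))$ then tend to zero uniformly on $K$, for oscillations in either variable.

This applies to the coefficients built from $m$ and $\nu(\Theta)$, by (13). It also applies to $a\zeta Az^{\rm out}$ and $a\zeta Bz^{\rm out}$. Indeed, $\chi^{\rm out}_t=a\chi^{\rm out}_{yy}$ in $(2,3)\times(6,9)$, and $a$ is bounded in $C^{1/4}$. By (16) and the interior Schauder estimate [9], $z^{\rm out}$ is locally bounded there in a Hölder space.

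Consequently, up to errors in (8) that tend to zero uniformly as $n\to\infty$, we may drop $r_n$ on all of $K$ and replace the two sources for $2<t<3$ by
$$\nu(\Theta)\zeta^2W^2\qquad\text{and}\qquad m\zeta^2(A^2-B^2).$$

*Step 4: conclusion.* Write $o(1)$ for an error on $K$ that can be made arbitrarily small, for fixed $M$ and $\varepsilon$, by taking first $\kappa$ small, then $\delta$ small, and then $n$ large. Extend $\tau_t$, $b_t$ and $d_t$ by zero outside $K$. They are continuous and compactly supported, so
$$1+\mathcal J\tau_t=\tau+o(1),\qquad\mathcal Jb_t=b+o(1),\qquad\mathcal Jd_t=d-\tfrac12c_0+o(1).$$

By (11), for $t\le3$,
$$|\nu(\Theta)\zeta^2(\xi^2+W^2)-\tau_t|\le\Lambda\varepsilon e^{\Lambda t}.$$
Steps 1–3 therefore give
$$|\widetilde\Theta-\tau|\le\varepsilon e^{\Lambda t}-\varepsilon e^{\Lambda}+\tfrac12\sigma M\,1_{\{t>3\}}+o(1).$$
This implies (11) for $\widetilde\Theta$.

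Next, (7), (11) and (12) give
$$|m\zeta^2(A^2-B^2)-P\vartheta|\le C_M(\varepsilon+\delta).$$
By (12) and (16),
$$|2\xi\zeta z^{\rm out}+P\vartheta-b_t|\le(C_0-c_0)\xi\zeta+|P|d=d_t .$$
Since $\mathcal J$ preserves positivity, Steps 1–3 yield
$$|\widetilde\vartheta-b|\le d-\tfrac12c_0+C_M\varepsilon+\tfrac14c_0G\,1_{\{t>3\}}+o(1).$$
Fix $\varepsilon$ with $C_M\varepsilon\le c_0/4$. Then (12) holds for $\widetilde\vartheta$. Finally, the sources in (8) are even, so $\widetilde\Theta$ and $\widetilde\vartheta$ are even. $\square$

**Proof of Theorem 2.** We return to the original variables. The set $\mathcal X$ is nonempty, closed and convex in $L^1\times L^1$. The sources in (8) are bounded in $L^1$. The operator $\mathcal J$ is a convolution with an integrable kernel on a bounded set, so it is compact on $L^1$. Hence $\Psi(\mathcal X)$ is precompact.

To prove that $\Psi$ is continuous, take a convergent sequence in $\mathcal X$. By (13) it converges uniformly on each stage. Hence $\gamma$ and $m\gamma$ converge in $L^2$, since their norms on the stages are dominated by a geometric series. The coefficients $a$ converge in measure. The identity
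$$\mathcal T_{a'}F-\mathcal T_aF=\mathcal T_{a'}\big((a'-a)\mathcal T_aF\big)$$
then shows that $z$ converges in $L^2$. So the sources converge in $L^1$, and $\Psi$ is continuous. By Schauder's theorem it has a fixed point $(\Theta,\vartheta)$.

Let $\chi$ solve $\chi_t-a\chi_{yy}=m\gamma$ with $\chi(0)=0$, and define
$$U_1=\int_{-1/2}^y\gamma\,dy',\qquad U_2=U_1+\delta\chi_y,\qquad\theta_1=\Theta,\qquad\theta_2=\Theta+\delta\vartheta,$$
$$f=\partial_tU_1-\partial_y\big(\nu(\Theta)\gamma\big).$$
Because $\gamma$ is odd, during stage $j$ the function $U_1$ is supported in $|y|\le9\ell_j$. There it satisfies $|U_1|\le C$ and $|\partial_tU_1|\le C\ell_j^{-2}$, with $C$ independent of $j$. It vanishes between the stages. Hence $\partial_tU_1\in L^1(0,T;L^2)$, and the force $(f,0)$ belongs to $L^1(0,T;H)+L^2(0,T;V')$. Both $U_1$ and $U_2$ belong to $C([0,T];L^2)\cap L^2(0,T;H^1)$ and vanish at $t=0$.

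The momentum equation for $U_1$ is the definition of $f$. For $U_2$ we use $a-\delta m=\nu(\Theta)$:
$$\partial_tU_2-\partial_y\big(a(\gamma+\delta z)\big)=\partial_tU_1+\partial_y\big(\delta m\gamma-a\gamma\big)=f .$$
The fixed point equations give
$$\theta_i=1+\mathcal J\big(\nu(\theta_i)(\partial_yU_i)^2\big),\qquad i=1,2 .$$
Thus $\theta_i\ge1$, and $\theta_i\in L^2$ because the one-dimensional heat kernel is square integrable on $(0,T)\times\mathbb T$. Both pairs solve (6), so they are weak solutions of (1) with $u_0=0$, $\theta_0=1$ and the same force.

Finally, (12) gives $\theta_2-\theta_1\ge\delta c_0G/4$ on a rectangle inside every stage. The stages accumulate at $t=0$, so the two solutions differ on every interval $(0,t)$. $\square$
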